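\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathcal{V}}

\title{Toric $G$-solid Fano threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov, Dubouloz and Kishimoto on toric
$G$-solid Fano threefolds, which uses neither the Noether--Fano method nor the
classification of terminal toric Fano threefolds.
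\end{abstract}

\maketitle

We work over $\CC$. Varieties are projective, apart from algebraic groups and their orbits.

\section{Introduction}
\label{section:intro}

The equivariant Minimal Model Program turns a rationally connected threefold with
a group action into a conic bundle, a del Pezzo fibration or a Fano threefold.
For some actions only the last outcome is possible. Let $X$ be a Fano variety with
terminal singularities, and let $G$ be an algebraic subgroup of $\mathrm{Aut}(X)$.
As in \cite{CDK}, the variety $X$ is called
\begin{itemize}
\item \emph{$G$-minimal} if $\mathrm{rk}\,\mathrm{Cl}(X)^G=1$;
\item \emph{$G$-solid} if every $G$-Mori fibre space that is $G$-birational to $X$
has a point as its base.
\end{itemize}

Suppose that $X$ is toric. Fix a maximal torus $\TT\subset\mathrm{Aut}(X)$, write
$G_X$ for its normalizer, and write $\nu_X\colon G_X\to\WW_X=G_X/\TT$ for the
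projection to the Weyl group. In dimension three, Cheltsov, Dubouloz and Kishimoto
showed that solidity with respect to $G_X$ singles out five varieties. These are
$\PP^3$, the product $V_6=(\PP^1)^3$, its quotient $X_{24}$ by the element
$(-1,-1,-1)$ of the torus $\mathbb{G}_m^3$, and
$$
V_4=\big\{xu=yw=zt\big\}\subset\PP^5,\qquad
Y_{24}=\big\{x_1x_2x_3x_4=y_1y_2y_3y_4\big\}\subset(\PP^1)^4.
$$
The purpose of this paper is to give a new proof of their result.

\begin{theorem}[{cf. \cite[Theorem~1.2]{CDK}}]
\label{theorem:main}
For a toric Fano threefold $X$ with at most terminal singularities, the conditions
below are equivalent:
\begin{enumerate}
\item[(i)] $X$ is both $G_X$-minimal and $G_X$-solid;
\item[(ii)] $X$ is isomorphic to $V_6$, $V_4$, $X_{24}$, $Y_{24}$ or $\PP^3$.
\end{enumerate}
Suppose that they hold. Take an algebraic subgroup $G\subset G_X$, finite or infinite,
and put $\WW=\nu_X(G)$.
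\begin{enumerate}
\item If $X$ is $G$-minimal and $G$-solid, then $\mathfrak{A}_4$ embeds in $\WW$.
\item If $\mathfrak{A}_4$ embeds in $\WW$ and $X$ is not $G$-minimal, then $X\cong V_4$ and
\begin{enumerate}
\item either $\WW\cong\mathfrak{S}_4$ and $G$ is not transitive on the irreducible
$\TT$-invariant surfaces,
\item or $\WW\cong\mathfrak{A}_4$.
\end{enumerate}
\item If $\mathfrak{A}_4$ embeds in $\WW$, the threefold $X$ is $G$-minimal, and
$|G|>27\cdot 24^4$, then $X$ is $G$-solid.
\end{enumerate}
\end{theorem}

In \cite{CDK}, part (3) is stated under the slightly stronger assumption
$|G|\geqslant 32\cdot 24^4$.

The original proof has two substantial parts. The equivalence of (i) and (ii) is
deduced from Tahara's list of finite subgroups of $\mathrm{GL}_3(\ZZ)$ \cite{Tahara}
and Sarikyan's list of toric $G$-Fano threefolds \cite{Sarikyan}, which relies on
Kasprzyk's computer classification \cite{Kasprzyk}. For finite groups, part (3) is
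proved by the Noether--Fano method: on each of the five threefolds, the non-canonical
centers of invariant mobile linear systems are excluded, or untwisted by explicit
Sarkisov links. Later, Cheltsov and Sarikyan \cite{CheltsovSarikyan} and Stor
\cite{Stor} determined all finite groups $G$ for which $\PP^3$ and $V_6$, respectively,
are $G$-solid. The papers \cite{CDK,CheltsovSarikyan,Stor} also find the $G$-Fano
threefolds that are $G$-birational to $X$. This finer information is not a part of
Theorem~\ref{theorem:main}, and our method does not give it.

We prove part (3) without studying birational maps. Suppose that $G$ is finite and
$X$ is $G$-birational to a conic bundle or a del Pezzo fibration. Then $G\cap\TT$ is an
extension of a group acting faithfully on the base by a group acting faithfully on a
general fibre. The action of $\mathfrak{A}_4$ forces each of these two groups to contain
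a subgroup $\mumu_a^3$ of index at most $16$. For the base we have $a=1$, because its
dimension is less than three. For the fibre, $a$ divides the anticanonical degree, so
that $a\leqslant 9$. Since $|\WW|\leqslant 48$, we get
$$
|G|\leqslant 48\cdot 16\cdot 16\cdot 9^3=27\cdot 24^4.
$$
The five threefolds are found directly, by averaging a vertex of the polytope of $X$
over an involution in $\mathfrak{A}_4$.

The tools have well-known sources. Splitting a group along a Mori fibration is
standard in the study of Cremona groups, see for instance
\cite{ProkhorovShramov,Loginov}. Lemma~\ref{lemma:base} is a form of the theorem of
Buhler and Reichstein on the essential dimension of abelian groups, and its proof by
leading terms comes from that theory (cf. \cite{BR97,BR99}). Lemma~\ref{lemma:fibre} is
an elementary instance of the divisibility results for abelian groups of large rank
that are used in \cite{Xu,KollarZhuang}. Lemma~\ref{lemma:not-solid} repeats an
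argument of \cite[Section~3]{CDK}, and Lemma~\ref{lemma:Schur} replaces the lists of
invariant subgroups in \cite[Section~7.1]{CDK}. We prove all four lemmas in full.

The paper is organized as follows. Section~\ref{section:preliminaries} contains the
two lemmas on the base and the fibre. In Section~\ref{section:lattices}, we study
the action of $\WW$ on the torus and on its lattice. In
Section~\ref{section:threefolds}, we find the five threefolds, and in
Section~\ref{section:proof} we prove Theorem~\ref{theorem:main}.

\section{Preliminary results}
\label{section:preliminaries}

\subsection{Mori fibre spaces with group actions}

Let $G$ be a linear algebraic group. A \emph{$G$-Mori fibre space} is a $G$-equivariant
surjective morphism $\pi\colon Y\to Z$ of normal varieties with connected fibres such
that $\dim Z<\dim Y$, the variety $Y$ is terminal and $G\QQ$-factorial, the divisor
$-K_Y$ is $\pi$-ample, and the relative invariant Picard rank is $1$. In \cite{CDK},
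a $G$-birational map is allowed to be equivariant up to an automorphism of $G$.
Twisting the action on the target, we may and do assume that such maps are equivariant.
We need two standard facts, for which we refer to \cite{KollarMori,Prokhorov}.
\begin{enumerate}
\item[(M1)] Terminal threefold singularities are isolated. Hence, if $\dim Y=3$ and
$\dim Z\geqslant 1$, then a general fibre $F$ of $\pi$ is $\PP^1$ or a smooth del Pezzo
surface. In both cases $1\leqslant(-K_F)^{\dim F}\leqslant 9$.
\item[(M2)] Let $X\dashrightarrow S$ be a dominant $G$-equivariant rational map from a
threefold, whose general fibre is a rational curve or a rational surface. Then an
equivariant resolution followed by the equivariant Minimal Model Program over $S$
gives a $G$-Mori fibre space $Y\to Z$ such that $Y$ is $G$-birational to $X$ and
$\dim Z\geqslant\dim S$.
\end{enumerate}

\subsection{Actions of finite abelian groups}

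Let $\TT$ be a torus with character lattice $M$. We write $\chi^m$ for the character
that corresponds to $m\in M$. The torus acts on the field $\CC(\TT)$ by translations.

\begin{lemma}[{cf. \cite{BR97,BR99}}]
\label{lemma:base}
Let $\Gamma\subset\TT$ be a finite subgroup, let $\CC\subset E\subset\CC(\TT)$ be a
$\Gamma$-invariant subfield of transcendence degree $r$, and let $K$ be the kernel of
the action of $\Gamma$ on $E$. Then $\Gamma/K$ can be generated by $r$ elements.
\end{lemma}

\begin{proof}
Choose a basis of $M$ and order $M$ lexicographically. The leading term of a Laurent
polynomial is multiplicative. Hence every $f\in\CC(\TT)^*$ has a well-defined leading
term $c\chi^{v(f)}$, and $v\colon\CC(\TT)^*\to M$ is a homomorphism. Translation by
$\gamma\in\Gamma$ multiplies this term by $\chi^{v(f)}(\gamma)$. So, if $f$ is an
eigenvector of $\Gamma$, then
\begin{equation}
\label{equation:eigenvalue}
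\gamma^*f=\chi^{v(f)}(\gamma)f\quad\text{for all }\gamma\in\Gamma.
\end{equation}

The eigenvectors of $\Gamma$ in $E$ form a multiplicative group. Choose
$f_1,\ldots,f_s$ in this group such that $v(f_1),\ldots,v(f_s)$ is a basis of its image
in $M$. Distinct monomials in $f_1,\ldots,f_s$ have distinct values of $v$, so they are
linearly independent over $\CC$. Thus $f_1,\ldots,f_s$ are algebraically independent,
and $s\leqslant r$.

Since $\Gamma$ is finite and abelian, $E$ is spanned by eigenvectors.
By \eqref{equation:eigenvalue}, the group $K$ is then the kernel of
$(\chi^{v(f_1)},\ldots,\chi^{v(f_s)})\colon\Gamma\to(\CC^*)^s$.
It remains to note that a finite subgroup of $(\CC^*)^s$ can be generated by $s$ elements.
\end{proof}

\begin{lemma}
\label{lemma:fibre}
If the group $\mumu_a^3$ acts faithfully on a smooth irreducible variety $F$ of
dimension $d\in\{1,2\}$, then $a$ divides $K_F^d$.
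\end{lemma}

\begin{proof}
Let $q\colon F\to F/\mumu_a^3$ be the quotient morphism. It has degree $a^3$. The
stabilizer of a point acts on the fibre of $\omega_F$ at this point by a character, so
it acts trivially on the fibre of $\omega_F^{\otimes a}$. Hence the restriction of
$\omega_F^{\otimes a}$ to any orbit has an invariant nowhere vanishing section. Extend
this section to an invariant affine neighborhood of the orbit, and average it over the
group. We get an invariant section that generates $\omega_F^{\otimes a}$ near the orbit.
The ratios of these local generators are invariant functions, so that $aK_F\sim q^*D$
for a Cartier divisor $D$ on $F/\mumu_a^3$. Therefore
$$
a^dK_F^d=a^3D^d,
$$
where $D^d$ is an integer. Since $d\leqslant 2$, the assertion follows.
\end{proof}

\section{Lattices and Weyl groups}
\label{section:lattices}

From now on, $X$ is a toric Fano threefold with terminal singularities, $G$ is an
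algebraic subgroup of $G_X$, and $\WW=\nu_X(G)$. The maximal tori of $\mathrm{Aut}(X)$
are conjugate, so we may take for $\TT$ the torus of any given toric structure on $X$.
We identify $\TT$ with its open orbit. Let $M$ and $N$ be its lattices of characters
and of one-parameter subgroups.

We use the usual toric dictionary, see \cite{CLS,Kasprzyk}. Let $\VV\subset N$ be the
set of primitive generators of the rays of the fan of $X$. Its elements correspond to
the irreducible $\TT$-invariant surfaces. Since $X$ is Fano, $\VV$ is the set of
vertices of a polytope $P$, and the fan consists of the cones over the faces of $P$.
In particular, the pair $(N,\VV)$ determines $X$. Since $X$ is terminal, we have
\begin{equation}
\label{equation:terminal}
P\cap N=\VV\cup\{0\}.
\end{equation}
Finally, $\WW_X$ is the stabilizer of $\VV$ in $\mathrm{GL}(N)$, and
$G_X=\TT\rtimes\WW_X$, where $(t,w)$ acts on the open orbit by $x\mapsto t\cdot w(x)$.

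\begin{lemma}
\label{lemma:A4}
A finite subgroup $W\subset\mathrm{GL}(N)$ acts irreducibly on $N_\QQ$ if and only if it
has a subgroup $A\cong\mathfrak{A}_4$. In this case, $A$ is unique, it acts irreducibly
on $N_\CC$, and $|W|\leqslant 48$.
\end{lemma}

\begin{proof}
The group $\mathfrak{A}_4$ is not abelian, and its irreducible complex representations
have dimension $1$ or $3$. So any subgroup $A\cong\mathfrak{A}_4$ acts irreducibly on
$N_\CC$.

Conversely, suppose that $W$ acts irreducibly on $N_\QQ$. Let $W^+$ be its image under
the homomorphism $w\mapsto\det(w)w$. Then $|W|\leqslant 2|W^+|$, and the groups $W$ and
$W^+$ have the same invariant subspaces. They also have the same elements of order $3$,
because such an element $g$ satisfies $\det(g)=1$ and $g=(\pm g)^4$. For an invariant
inner product, $W^+$ is a finite group of rotations of $N_{\mathbb{R}}$. Thus it is
cyclic, dihedral, $\mathfrak{A}_4$, $\mathfrak{S}_4$ or $\mathfrak{A}_5$. In the first
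two cases, $W^+$ is trivial or preserves the axis of a non-trivial normal cyclic
subgroup. This axis is defined over $\QQ$, which contradicts irreducibility. The last
case is impossible, since a rotation of order $5$ has irrational trace. Hence $W^+$ is
$\mathfrak{A}_4$ or $\mathfrak{S}_4$. Then $|W|\leqslant 48$, and the elements of order
$3$ in $W$ generate a subgroup $A\cong\mathfrak{A}_4$. It is the only such subgroup,
because $\mathfrak{A}_4$ is generated by elements of order $3$.
\end{proof}

\begin{corollary}[{cf. \cite[Section~3]{Sarikyan}}]
\label{corollary:minimal}
Suppose that $\mathfrak{A}_4$ embeds in $\WW$. Then $X$ is $G$-minimal if and only if
$\WW$ acts transitively on $\VV$.
\end{corollary}

\begin{proof}
The group $G$ acts through $\WW$ on the exact sequence
$$
0\longrightarrow M_\QQ\longrightarrow\QQ^{\VV}\longrightarrow
\mathrm{Cl}(X)_\QQ\longrightarrow 0
$$
of \cite[Theorem~4.1.3]{CLS}. By Lemma~\ref{lemma:A4}, we have $M_\QQ^{\WW}=0$. Hence
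the rank of $\mathrm{Cl}(X)^G$ is the number of $\WW$-orbits in $\VV$.
\end{proof}

\begin{lemma}[{cf. \cite[Section~3]{CDK}}]
\label{lemma:not-solid}
If $X$ is $G$-solid, then $\mathfrak{A}_4$ embeds in $\WW$.
\end{lemma}

\begin{proof}
Otherwise, Lemma~\ref{lemma:A4} gives a $\WW$-invariant subspace of $N_\QQ$ of dimension
$1$ or $2$. It defines a $\WW$-invariant subtorus $\TT'\subset\TT$, and the action of $G$
on the open orbit descends to $\TT/\TT'$. A $\WW$-invariant lattice polytope of full
dimension in the character lattice of $\TT/\TT'$ defines a toric compactification $S$ of
$\TT/\TT'$ to which this action extends. The general fibre of $X\dashrightarrow S$ is
birational to $\TT'$. By (M2), the threefold $X$ is not $G$-solid.
\end{proof}

The next lemma is the main point in the proof of Theorem~\ref{theorem:main}(3).

\begin{lemma}
\label{lemma:Schur}
Let $A\cong\mathfrak{A}_4$ be a subgroup of $\mathrm{GL}(N)$, and let $K\subset\Gamma$
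be finite $A$-invariant subgroups of $\TT$. Then $\Gamma/K$ has a subgroup of index at
most $16$ that is isomorphic to $\mumu_a^3$ for some $a\geqslant 1$.
\end{lemma}

\begin{proof}
The torsion subgroup of $\TT$ is $N_\QQ/N$. So $\Gamma/K\cong L/L'$ for $A$-invariant
lattices $N\subset L'\subset L$ in $N_\QQ$. Choose a basis $f_1,f_2,f_3$ of $L$ and
positive integers $a\mid b\mid c$ such that $af_1,bf_2,cf_3$ is a basis of $L'$.

The representation $N_\CC$ of $A$ is irreducible, and $|A|/\dim N_\CC=4$. Hence the
orthogonality relations for matrix coefficients \cite[\S2.2]{Serre} say that
$$
4\varphi=\sum_{w\in A}\mathrm{tr}\big(\varphi w^{-1}\big)\,w
$$
for every endomorphism $\varphi$ of $N_\CC$. Let $\varphi$ map $f_1$ to $f_3$, and map
$f_2$ and $f_3$ to $0$. Each $\varphi w^{-1}$ preserves $L$, so its trace is an integer.
Therefore $4\varphi$ preserves $L'$. Thus $4af_3=4\varphi(af_1)\in L'$, which means that
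$c\mid 4a$. So the subgroup $\mumu_a^3$ of
$\Gamma/K\cong\mumu_a\times\mumu_b\times\mumu_c$ has index $bc/a^2\leqslant 16$.
\end{proof}

\section{Five toric Fano threefolds}
\label{section:threefolds}

Let $e_1,e_2,e_3$ be the standard basis of $\QQ^3$. Let $\sigma_i$ be the involution that
fixes $e_i$ and changes the signs of the other two basis vectors, and let $\rho$ be the
cyclic permutation $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. They generate a group
$\mathbb{A}\cong\mathfrak{A}_4$, which preserves the three classical cubic lattices
$$
N_1=\ZZ^3,\qquad
N_2=\ZZ^3+\ZZ\big(\tfrac12,\tfrac12,\tfrac12\big),\qquad
N_3=\ZZ^3+\ZZ\big(\tfrac12,\tfrac12,0\big)+\ZZ\big(0,\tfrac12,\tfrac12\big).
$$
We need the following $\mathbb{A}$-orbits, of lengths $6$, $12$ and $4$:
\begin{gather*}
O=\big\{\pm e_1,\pm e_2,\pm e_3\big\},\qquad
R=\big\{\tfrac12(\pm e_i\pm e_j)\ :\ i<j\big\},\\
\Delta=\big\{\tfrac12(1,1,1),\ \tfrac12(1,-1,-1),\ \tfrac12(-1,1,-1),\
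\tfrac12(-1,-1,1)\big\}.
\end{gather*}

\subsection{The polytopes}

The five threefolds of Theorem~\ref{theorem:main} are terminal Fano threefolds. Indeed,
$V_4$ and $Y_{24}$ have only ordinary double points and are Fano by adjunction, while
$V_6\to X_{24}$ is ramified only at eight points, which give singularities of type
$\frac12(1,1,1)$. Their toric data are as follows.
\begin{equation}
\label{equation:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|}
\hline
X & V_6 & X_{24} & \PP^3 & V_4 & Y_{24}\\
\hline
N & N_1 & N_2 & N_2 & N_2 & N_3\\
\hline
\VV & O & O & \Delta & \Delta\cup(-\Delta) & R\\
\hline
\end{array}
\end{equation}

This is clear for $V_6$. Passing to $X_{24}$ keeps the fan and replaces the torus by
$\mathbb{G}_m^3/\langle(-1,-1,-1)\rangle$, whose lattice is $N_2$. The four vectors
$\delta_1,\ldots,\delta_4$ of $\Delta$ generate $N_2$ and add up to zero, so they
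give $\PP^3$.

For the last two columns, recall that a primitive vector of $N$ corresponds to an
invariant surface if and only if the limit at $0$ of its one-parameter subgroup lies in
the dense orbit of this surface. The open orbit of $V_4$ consists of the points
$$
[x:u:y:w:z:t]=\big[t_1:t_1^{-1}:t_2:t_2^{-1}:t_3:t_3^{-1}\big],
$$
where $(t_1,t_2,t_3)$ is defined up to a common sign, so that $N=N_2$. Its complement
consists of eight planes, each given by the vanishing of one coordinate in each of the
pairs $(x,u)$, $(y,w)$, $(z,t)$. They correspond to the eight vectors
$\frac12(\pm1,\pm1,\pm1)$.

The open orbit of $Y_{24}$ is the torus $t_1t_2t_3t_4=1$, where $t_i=x_i/y_i$. Its
lattice is $\{n\in\ZZ^4:\sum n_i=0\}$. The twelve invariant surfaces $\{x_i=y_j=0\}$,
$i\neq j$, correspond to the differences $\varepsilon_i-\varepsilon_j$ of the standard
basis vectors of $\ZZ^4$. The map $n\mapsto\frac12\sum n_i\delta_i$ sends these
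differences onto $R$, and hence identifies the lattice with $N_3$.

In all five cases, the table shows that $\mathbb{A}\subset\WW_X$.

\subsection{The classification}

\begin{proposition}
\label{proposition:classification}
Suppose that $\WW_X$ has a subgroup $A\cong\mathfrak{A}_4$, and that $\WW_X$ acts
transitively on $\VV$. Then $X$ is one of the threefolds in \eqref{equation:table}.
\end{proposition}

\begin{proof}
We first find the lattice. The three involutions of $A$ commute, and they have trace
$-1$ in the irreducible representation $N_\CC$. So each of them fixes a line in $N_\QQ$,
and $N_\QQ$ is the direct sum of these three lines. An element $\rho\in A$ of order $3$
permutes the lines cyclically. Let $e_1$ be a primitive vector of $N$ on one of them, and
put $e_2=\rho(e_1)$ and $e_3=\rho(e_2)$. In this basis, we have $A=\mathbb{A}$ and
$N\cap\QQ e_i=\ZZ e_i$. For every $x=(x_1,x_2,x_3)$, one has
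\begin{equation}
\label{equation:average}
x+\sigma_i(x)=2x_ie_i.
\end{equation}
It follows that $\ZZ^3\subset N\subset\frac12\ZZ^3$. Thus $N/\ZZ^3$ is a $\rho$-invariant
subspace of $\frac12\ZZ^3/\ZZ^3\cong\mathbb{F}_2^3$ that contains no basis vector. Such a
subspace is zero, or is spanned by $(1,1,1)$, or is spanned by $(1,1,0)$ and $(0,1,1)$.
Hence $N$ is $N_1$, $N_2$ or $N_3$.

Suppose that $|x_i|\geqslant 1$ for some $x\in\VV$ and some $i$.
By \eqref{equation:average}, the polytope $P$ contains $x_ie_i$. Since it also contains
$0$, it contains $e_i$ or $-e_i$, and this point lies in $\VV$ by
\eqref{equation:terminal}. By Lemma~\ref{lemma:A4}, the subgroup $A$ is normal in
$\WW_X$. So $\WW_X$ permutes the three coordinate lines, and $O$ is a $\WW_X$-orbit.
Transitivity gives $\VV=O$. Then $\frac12(e_1+e_2)\in P$ is not a vertex, so that
$N\neq N_3$ by \eqref{equation:terminal}. Thus $X$ is $V_6$ or $X_{24}$.

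Otherwise, all coordinates of all vertices belong to $\{0,\pm\frac12\}$. The set of
non-zero lattice points with this property is empty for $N_1$, is $\Delta\cup(-\Delta)$
for $N_2$, and is $R$ for $N_3$. Since $\VV$ is a union of $\mathbb{A}$-orbits, the pair
$(N,\VV)$ is $(N_2,\Delta)$, $(N_2,-\Delta)$, $(N_2,\Delta\cup(-\Delta))$ or $(N_3,R)$.
The first two pairs give $\PP^3$, and the other two give $V_4$ and $Y_{24}$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}

We begin with part (3). The argument is the same for all five threefolds, and for finite
and infinite groups.

\begin{proposition}
\label{proposition:bound}
Suppose that $\mathfrak{A}_4$ embeds in $\WW$, and that $X$ is $G$-birational to a
$G$-Mori fibre space $\pi\colon Y\to Z$ with $\dim Z\geqslant 1$. Then $G$ is finite and
$|G|\leqslant 27\cdot 24^4$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be any finite subgroup of $G\cap\TT$ that is normal in $G$, and let $K$ be
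the kernel of its action on $Z$. Then $K$ is also normal in $G$, because $G$ acts on $Z$.
Hence both $\Gamma$ and $K$ are $\WW$-invariant. Applying Lemma~\ref{lemma:Schur} to
$K\subset\Gamma$ and to $\{1\}\subset K$, we obtain subgroups
$$
\mumu_a^3\subset\Gamma/K\qquad\text{and}\qquad\mumu_b^3\subset K,
$$
each of index at most $16$.

The subfield $\CC(Z)\subset\CC(Y)=\CC(\TT)$ is $\Gamma$-invariant, and its transcendence
degree is at most $2$. By Lemma~\ref{lemma:base}, the abelian group $\Gamma/K$ can be
generated by two elements. The same is then true for its subgroups, so that $a=1$.

The group $K$ preserves every fibre of $\pi$. The fixed loci of its non-trivial elements
are finitely many proper closed subsets of $Y$, and a general fibre $F$ is not contained
in any of them. So $K$ acts faithfully on $F$. By Lemma~\ref{lemma:fibre} and (M1), we
have $b\leqslant 9$. Therefore
\begin{equation}
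\label{equation:bound}
|\Gamma|=|\Gamma/K|\cdot|K|\leqslant 16\cdot 16\cdot 9^3.
\end{equation}

If $G$ were infinite, the algebraic group $G\cap\TT$ would contain a non-trivial torus.
Then the $n$-torsion subgroup of $G\cap\TT$, which is finite and normal in $G$, would
have order at least $n$ for every $n$. This contradicts \eqref{equation:bound}. Hence $G$
is finite, and we can take $\Gamma=G\cap\TT$. By Lemma~\ref{lemma:A4}, we get
$|G|=|\WW|\cdot|\Gamma|\leqslant 48\cdot 16\cdot 16\cdot 9^3=27\cdot 24^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Part (1) follows from Lemma~\ref{lemma:not-solid}, and part (3) follows from
Proposition~\ref{proposition:bound}.

Let us prove part (2). By the uniqueness in Lemma~\ref{lemma:A4}, applied to $\WW_X$,
the group $\WW$ contains $\mathbb{A}$. By Corollary~\ref{corollary:minimal}, it is not
transitive on $\VV$. The sets $O$, $\Delta$ and $R$ are $\mathbb{A}$-orbits, so
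\eqref{equation:table} shows that $X\cong V_4$ and that the $\WW$-orbits in $\VV$ are
$\Delta$ and $-\Delta$. Since $\Delta$ spans $N_\QQ$, the group $\WW$ acts faithfully on
this set of four vectors. Thus $\WW$ is isomorphic to $\mathfrak{S}_4$ or
$\mathfrak{A}_4$, which gives (a) or (b).

Suppose that (i) holds. Then $\mathfrak{A}_4$ embeds in $\WW_X$ by
Lemma~\ref{lemma:not-solid}, and $\WW_X$ is transitive on $\VV$ by
Corollary~\ref{corollary:minimal}. So (ii) holds by
Proposition~\ref{proposition:classification}.

Finally, suppose that (ii) holds. By \eqref{equation:table}, the group $\WW_X$ contains
$\mathbb{A}$, and for $X=V_4$ it also contains $-\mathrm{id}$. Hence it is transitive on
$\VV$, and $X$ is $G_X$-minimal by Corollary~\ref{corollary:minimal}. Since $G_X$ is
infinite, $X$ is $G_X$-solid by Proposition~\ref{proposition:bound}. This gives (i).
\end{proof}

\begin{thebibliography}{99}

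\bibitem{BR97}
J.~Buhler, Z.~Reichstein, \emph{On the essential dimension of a finite group},
Compositio Math. \textbf{106} (1997), 159--179.

\bibitem{BR99}
J.~Buhler, Z.~Reichstein, \emph{On Tschirnhaus transformations},
Topics in number theory, Math. Appl. \textbf{467}, Kluwer, 1999, 127--142.

\bibitem{CDK}
I.~Cheltsov, A.~Dubouloz, T.~Kishimoto, \emph{Toric $G$-solid Fano threefolds},
Selecta Math. (N.S.) \textbf{29} (2023), no.~2, Paper No.~22; arXiv:2007.14197.

\bibitem{CheltsovSarikyan}
I.~Cheltsov, A.~Sarikyan, \emph{Equivariant pliability of the projective space},
Selecta Math. (N.S.) \textbf{29} (2023), no.~5; arXiv:2202.09319.

\bibitem{CLS}
D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties},
Graduate Studies in Mathematics \textbf{124}, American Mathematical Society, 2011.

\bibitem{Kasprzyk}
A.~Kasprzyk, \emph{Toric Fano three-folds with terminal singularities},
Tohoku Math. J. \textbf{58} (2006), 101--121.

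\bibitem{KollarMori}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem{KollarZhuang}
J.~Koll\'ar, Z.~Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.

\bibitem{Loginov}
K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds I:
Groups of product type}, arXiv:2408.11645.

\bibitem{Prokhorov}
Yu.~Prokhorov, \emph{Equivariant minimal model program},
Russian Math. Surveys \textbf{76} (2021), 461--542.

\bibitem{ProkhorovShramov}
Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for Cremona groups},
Amer. J. Math. \textbf{138} (2016), 403--418.

\bibitem{Sarikyan}
A.~Sarikyan, \emph{Toric $G$-Fano threefolds}, arXiv:1909.09570.

\bibitem{Serre}
J.-P.~Serre, \emph{Linear representations of finite groups},
Graduate Texts in Mathematics \textbf{42}, Springer, 1977.

\bibitem{Stor}
N.~Stor, \emph{$G$-birational rigidity of the $G$-Fano variety
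$\PP^1\times\PP^1\times\PP^1$}, arXiv:2610.25393.

\bibitem{Tahara}
K.~Tahara, \emph{On the finite subgroups of $\mathrm{GL}(3,\ZZ)$},
Nagoya Math. J. \textbf{41} (1971), 169--209.

\bibitem{Xu}
J.~Xu, \emph{A remark on the rank of finite $p$-groups of birational automorphisms},
arXiv:1912.10865.

\end{thebibliography}

\end{document}
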